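\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bGamma}{\bar\Gamma}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\on}{\ \mathrm{on}\ }

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{Rays in the $K$-theory of graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a submonoid of a lattice in which only $0$ is invertible.
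Haesemeyer and Weibel showed that, when $R$ contains a field, the groups
$K_n(R[\Gamma],R)$ split over the rays of $\Gamma$ into continuous modules
for the big Witt vectors of $R$. We give a short proof, in which the
summands are cut out by idempotents coming from the Fundamental Theorem of
$K$-theory. It uses neither trace maps nor cdh descent, needs no ground
field, and applies to commutative $\Gamma$-graded algebras over any
quasi-compact, quasi-separated scheme.
\end{abstract}
\maketitle

Let $\Gamma$ be a submonoid of $\Z^d$ in which only $0$ is invertible, and
let $X$ be a scheme over a commutative ring $R$. A torus acts on
$X[\Gamma]$, and each linear form $w$ on $\Z^d$ is a one-parameter subgroup
of it. Thus $w$ turns a class $x$ in $K_n(X[\Gamma],X)$ into a class on
$X[\Gamma][t,1/t]$. Let us say that $x$ belongs to a ray $\rho$ of $\Gamma$
if, whenever $w$ is positive on $\rho$, this class extends across $t=0$ and
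vanishes there. We show that every class is uniquely a finite sum of classes
belonging to rays, and that the resulting summands are continuous
$W(R)$-modules for each positive grading of $\Gamma$
(Theorem \ref{thm:main}). The same holds for an ideal $I$ of $\Gamma$ and
for the quotient $\Gamma/I$.

When $R$ contains a field and $X$ is noetherian of finite dimension, this
decomposition into $W(R)$-modules is the main theorem of Haesemeyer and
Weibel \cite[Thm.\,6.2]{HW}. They use cdh descent to pass to cyclic homology
in characteristic~$0$, and to topological cyclic homology in
characteristic~$p$, where they also analyze the transfer in $THH$. For
Laurent polynomial rings, Davis \cite{Davis} had obtained a decomposition by
rays from Quinn's proof \cite{Quinn} of the Farrell--Jones conjecture for
$\Z^d$. We use none of these results. Our input consists of the four
standard properties of $K$-theory listed below, and Almkvist's theorem on
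endomorphisms.

The idea is as follows. The Fundamental Theorem attaches to each $w$ an
idempotent $e_w$, which plays the role of projection onto the weights
$\gamma$ with $w(\gamma)>0$. These idempotents commute, and a consistent
choice of their eigenvalues orders a quotient of the dual lattice. A bound
on the pole of a class at $t=\infty$ forces this ordered group to be $\Z$,
and leaves only finitely many possibilities. These are the rays.

Several ingredients are borrowed. The Witt vector action is that of
Stienstra \cite{St} and Weibel \cite{W87}; see \cite{Tab} for $NK_*$ of dg
categories. Our bound on poles is a version of the modulus of Rosenlicht
and Serre \cite{Serre} (compare \cite{KSY}), and it refines Farrell's
observation \cite{F} that a class in $NK_*$ is killed by all transfers of
large degree. The direct limit in Lemma \ref{exists} is modelled on the one
used by Vorst \cite{Vorst} to localize $NK_*$. Lemma \ref{recip} is the usual
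derivation of Weil reciprocity from localization, as in \cite{BGW}.

We construct the idempotents in Section \ref{sec:half} and the modulus in
Section \ref{sec:mod}. The decomposition is proved in Section
\ref{sec:rays}, and the Witt vectors are added in Section \ref{sec:witt}.
Section \ref{sec:compare}, which is not needed for the proof, compares our
summands with those of \cite{HW}.

\subsection*{Conventions}
All schemes are quasi-compact and quasi-separated, and closed subschemes are
finitely presented. We use the nonconnective $K$-theory of \cite{TT}, with
its products and direct images, so $n$ is any integer. We write $\{c\}$ for
the class in $K_1$ of a unit $c$, and $V_B$ for $V\times\Spec B$. The letter
$s$ always stands for $1/t$. We need the following facts.

\emph{Localization} \cite[7.4]{TT}. For $Z$ closed in $V$, there is a natural
long exact sequence, $K_*(V)$-linear up to sign,
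\[
K_n(V\on Z)\to K_n(V)\to K_n(V-Z)\xrightarrow{\ \partial\ }K_{n-1}(V\on Z).
\]
If $Z$ is defined by a nonzerodivisor $f$, then $\partial\{f\}=\pm[\cO/f]$.

\emph{Excision} \cite[7.1]{TT}. A flat map $V'\to V$ which is an isomorphism
over the closed subscheme $Z$ induces $K_n(V\on Z)\cong K_n(V'\on Z)$.

\emph{Continuity} \cite[7.2]{TT}. $K$-groups, with or without supports, take
filtered inverse limits of schemes along affine maps to direct limits.

\emph{The Fundamental Theorem} \cite[6.6]{TT}. The groups $K_n(V[t])$ and
$K_n(V[s])$ inject into $K_n(V[t,1/t])$, and
\[
K_n(V[t,1/t])=N^+\oplus N^-\oplus K_n(V)\oplus\{t\}\cdot K_{n-1}(V).
\]
Here $N^+\subset K_n(V[t])$ and $N^-\subset K_n(V[s])$ consist of the classes
vanishing at $t=0$ and at $s=0$, and the last summand is a copy of
$K_{n-1}(V)$. The same holds with supports in a closed subscheme of $V$.

\section{Half-spaces}\label{sec:half}

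For $y=y(t)$ in $K_n(V[t,1/t])$, we call the component $y_+$ in $N^+$ the
\emph{positive part} of $y$. Taking positive parts commutes with pullback
along maps $V'\to V$, with multiplication by classes from $V$, and with the
boundary maps of localization sequences in $V$, because these operations
preserve all four summands. In particular, the positive parts with respect
to two different variables commute. Taking positive parts also commutes with
the substitution $t\mapsto ct$ for a unit $c$ on $V$: since
$\{ct\}=\{c\}+\{t\}$, this preserves both $N^+$ and the sum of the other
three summands.

\begin{lem}\label{log}
If $a\in K_n(V[s])$ and $b\in K_{n-1}(V[s])$, then $a+\{t\}b$ has positive
part zero.
\end{lem}

\begin{proof}
This is clear if $b$ comes from $V$, so we may assume that $i^*b=0$, where
$i$ is the inclusion of $s=0$. Then
$\partial(\{t\}b)=\pm[\cO/s]\cdot b=\pm i_*i^*b=0$, so $\{t\}b$ comes from
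$K_n(V[s])$.
\end{proof}

From now on, $\cA$ is a quasi-coherent sheaf of commutative $\Gamma$-graded
$\cO_X$-algebras with $\cA_0=\cO_X$, and $Y=\Spec_X\cA$. The augmentation
embeds $X$ as a retract of $Y$, and $K_n(Y,X)$ is the kernel of
$K_n(Y)\to K_n(X)$. The main examples are the schemes $X[\bGamma]$, where
$\bGamma$ is $\Gamma$, a proper ideal $I$ (with $0$ adjoined), or $\Gamma/I$.

By a \emph{form} we mean an element $w$ of $L=\Hom(\Z^d,\Z)$. We call $w$
\emph{positive} if $w(\gamma)>0$ for all $\gamma\ne0$ with $\cA_\gamma\ne0$.
If $c$ is a unit of a commutative ring $B$, multiplying each $\cA_\gamma$ by
$c^{w(\gamma)}$ defines an automorphism of $Y_B$. We write $[c^w]$ for the
induced operator on $K_n(Y_B)$, and we apply it to classes on $Y$ by first
pulling them back. These operators commute, and they are multiplicative in
both $c$ and $w$. Setting $t=1$ in $[t^w]x$ gives back $x$.

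\begin{defn}
For $w\in L$ and $x\in K_n(Y)$, let $e_wx\in K_n(Y)$ be the value at $t=1$ of
the positive part of $[t^w]x\in K_n(Y[t,1/t])$.
\end{defn}

The operator $e_w$ is natural in $X$ and $\cA$; in particular it preserves
$K_n(Y,X)$. Since $[t^w]$ is pullback along a map $Y[t,1/t]\to Y$, it
commutes with positive parts in a second variable $u$, and so
\begin{equation}\label{two}
[t^w]\,e_{w'}x=
\bigl(\text{positive part in $u$ of }[t^w][u^{w'}]x\bigr)\big|_{u=1}.
\end{equation}

\begin{lem}\label{rules}
Let $w$ and $w'$ be forms, and let $x\in K_n(Y)$.
\begin{enumerate}
\item[(a)] $[t^w]\,e_wx=([t^w]x)_+$. Hence $e_wx=x$ if and only if
$[t^w]x\in N^+$.
\item[(b)] The $e_w$ are commuting idempotents, and $e_{-w}e_w=0$.
\item[(c)] $e_{w+w'}(1-e_w)(1-e_{w'})=0$.
\item[(d)] If $w$ is positive, then $e_w$ is the identity on $K_n(Y,X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $y(t)=[t^w]x$, and let $c$ be a new invertible variable. Then
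$[c^w]y(t)=y(ct)$. Taking positive parts in $t$ gives
$[c^w]y_+(t)=y_+(ct)$. Now set $t=1$.

(b) By (a), $[t^w]e_wx$ lies in $N^+$, so $[t^{-w}]e_wx$ lies in $N^-$. Thus
$e_w^2=e_w$ and $e_{-w}e_w=0$. By \eqref{two}, $e_we_{w'}x$ is obtained from
$[t^w][u^{w'}]x$ by taking the positive part in both variables and setting
$t=u=1$. This is symmetric in $w$ and $w'$.

(c) Suppose that $e_wx=e_{w'}x=0$. By (a) and naturality, the positive part
of $[t^w][u^{w'}]x$ in either variable is zero. Applying the Fundamental
Theorem in both variables, we get
\[
[t^w][u^{w'}]x=y_0+\{t\}y_1+\{u\}y_2+\{t\}\{u\}y_3,
\qquad y_i\in K_*(Y[1/t,1/u]).
\]
Set $u=t$. Since $\{t\}\{t\}=\{t\}\{-1\}$, the class $[t^{w+w'}]x$ has the
form considered in Lemma \ref{log}. Hence $e_{w+w'}x=0$.

(d) The map $Y[t,1/t]\to Y$ defining $[t^w]$ extends to $Y[t]$, and at $t=0$
it factors through $X$. So $[t^w]x\in N^+$ for $x\in K_n(Y,X)$.
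\end{proof}

\section{The modulus of a class}\label{sec:mod}

For $N\ge1$, put $C_N=\Z[s,\lambda,(1+\lambda s^N)^{-1}]$. A class $y$ in
$K_n(V[t,1/t])$ has a boundary $\partial y$ in $K_{n-1}(V[s]\on s=0)$, which
we may pull back to $V_{C_N}$.

\begin{defn}
We say that $y$ \emph{has modulus $N$} if the class
\[
\mu_N(y)=\{1+\lambda s^N\}\cdot\partial y\ \in\ K_n(V_{C_N}\on s=0)
\]
is zero.
\end{defn}

The map $\mu_N$ commutes with pullback in $V$, and with positive parts in
any other variable. Hence these operations preserve the property of having
modulus $N$.

\begin{lem}\label{exists}
Every $y\in K_n(V[t,1/t])$ has modulus $N$ for some $N$.
\end{lem}

\begin{proof}
The $\Z[s]$-algebra maps $C_N\to C_{N+1}$, $\lambda\mapsto s\lambda$, carry
$\mu_N(y)$ to $\mu_{N+1}(y)$. Their direct limit $C$ is flat over $\Z[s]$,
and $C/sC=\Z$. By excision,
\[
K_n(V[s]\on s=0)\longrightarrow K_n(V_C\on s=0)
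\]
is an isomorphism. Its inverse must be induced by the retraction
$C\to\Z[s]$, $\lambda\mapsto0$. This sends the common image of the
$\mu_N(y)$ to $\{1\}\cdot\partial y=0$. By continuity, some $\mu_N(y)$
is zero.
\end{proof}

Now let $V$ be an $R$-scheme, and let $Q$ be an $R[t]$-module which is
finitely generated and projective over $R$. Write $\pi$ for the projection
of $V[t]$, or of $\bP^1_V$, to $V$. The functor
$E\mapsto\pi_*(E\otimes^{\mathbb L}_{R[t]}Q)$ on perfect complexes induces
a map $K_n(V[t])\to K_n(V)$, which we write as
$y\mapsto\langle Q,y\rangle$. If $G\in R[t]$ is monic, we abbreviate
$\langle R[t]/G,y\rangle$ to $\langle G,y\rangle$.

\begin{lem}\label{recip}
Suppose that $y\in K_n(V[t])$ has modulus $N$. Let $G=t^mg$ and $G'=t^mg'$ be
monic polynomials of degree $m$ in $R[t]$, so that $g,g'\in1+sR[s]$. If
$g\equiv g'\pmod{s^N}$, then $\langle G,y\rangle=\langle G',y\rangle$.
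\end{lem}

\begin{proof}
The subscheme $Z$ of $V[t]$ defined by $GG'$ is finite over $V$, so it is
closed in $\bP^1_V$ and disjoint from the section $\infty$ where $s=0$. The
function $h=G/G'=g/g'$ is a unit off $Z$. The boundary of the class
$\{h\}\cdot y\in K_{n+1}(V[t]-Z)$ lies in
\[
K_n(\bP^1_V\on Z)\oplus K_n(\bP^1_V\on\infty).
\]
It maps to zero in $K_n(\bP^1_V)$, so $\pi_*$ sends it to zero in $K_n(V)$.
By excision, each of its two components may be computed on a neighborhood
of its support.

The first component is $\pm([R[t]/G]-[R[t]/G'])\cdot y$, and its image under
$\pi_*$ is $\pm(\langle G,y\rangle-\langle G',y\rangle)$. The second is
$\pm\{h\}\cdot\partial y$, computed on $U=V[s,1/gg']$. On $U$ we have
$h=1+\lambda s^N$ for a regular function $\lambda$. This defines a map
$U\to V_{C_N}$ over $V[s]$, along which $\mu_N(y)$ pulls back to
$\{h\}\cdot\partial y$. So the second component is zero.
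\end{proof}

If a weight $\gamma$ satisfies $w(\gamma)>0$ and $w_0(\gamma)>mw(\gamma)$,
then $w_0(\gamma)>m$. The next result is the counterpart of this remark in
$K$-theory. It is essential that $N$ does not depend on $w$.

\begin{prop}\label{bound}
Suppose that $x\in K_n(Y)$ and that $[t^{w_0}]x$ has modulus $N$. Then for
every form $w$,
\[
e_w\,e_{w_0-Nw}\,e_{w_0-(N+1)w}\,x=0.
\]
\end{prop}

\begin{proof}
By \eqref{two}, the hypothesis on $x$ is inherited by every $e_{w'}x$. So we
may assume that $x$ is fixed by the three idempotents, and must show that
$x=0$. It suffices to prove that $mx=0$ for $m=N$ and for $m=N+1$.

Put $\eta=w_0-mw$. Since $e_\eta x=x$, the class $[u^\eta]x$ extends to a
class $\tilde x$ on $Y[u]$. Consider $z=[t^{w_0}]\tilde x$, a class on
$Y[u][t,1/t]$. After inverting $u$ it becomes $[u^\eta][t^{w_0}]x$, which is
a pullback of $[t^{w_0}]x$ and so has modulus $N$. By the Fundamental Theorem
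with supports, inverting $u$ is injective on $K_n(Y_{C_N}[u]\on s=0)$.
Therefore $\mu_N(z)=0$.

Now pull back along the map $Y[s]\to Y[s,u]$ given by $u=s$. This respects
the locus $s=0$, so it commutes with $\partial$ and with $\mu_N$. It takes
$z$ to $[t^{w_0-\eta}]x=[t^{mw}]x$, which therefore has modulus $N$.

Since $e_wx=x$, the class $y(t)=[t^w]x$ lies in $N^+$, and
$[t^{mw}]x=y(t^m)$. For $c\in\Z$, the ring $\Z[t]/(t^m-c)$ is free of rank
$m$ and $t^m$ acts on it as $c$, so $\langle t^m-c,\,y(t^m)\rangle=m\,y(c)$.
As $m\ge N$, Lemma \ref{recip} applies to $t^m-1$ and $t^m$. It gives
$mx=m\,y(1)=m\,y(0)=0$.
\end{proof}

\section{Decomposition by rays}\label{sec:rays}

A \emph{ray} of $\Gamma$ is a nonzero submonoid $\rho$ obtained by
intersecting $\Gamma$ with a line. A form $w$ has the same sign on all
nonzero elements of $\rho$, so an inequality such as $w(\rho)>0$ makes sense.

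\begin{defn}
Let $K_n(Y,X)_\rho$ be the subgroup of those $x\in K_n(Y,X)$ such that
$e_wx=x$, or equivalently $[t^w]x\in N^+$, for every form $w$ with
$w(\rho)>0$.
\end{defn}

\begin{ex}
Let $\epsilon\in R$ be nilpotent, and let $a\in R[\Gamma]$ be a monomial of
degree $\gamma\neq0$. Then $[t^w]\{1+\epsilon a\}=\{1+\epsilon at^{w(\gamma)}\}$,
so $\{1+\epsilon a\}$ belongs to the ray through $\gamma$.
\end{ex}

\begin{thm}\label{thm:rays}
The group $K_n(Y,X)$ is the direct sum of its subgroups $K_n(Y,X)_\rho$, as
$\rho$ runs over the rays of $\Gamma$. This decomposition is natural in $X$
and $\cA$.
\end{thm}

\begin{proof}
Naturality is clear. If $\rho\ne\sigma$, choose $w$ with
$w(\rho)>0>w(\sigma)$. Then $e_w$ is the identity on $K_n(Y,X)_\rho$, and it
is zero on $K_n(Y,X)_\sigma$ because $e_we_{-w}=0$. A product of such
operators isolates any one term of a finite sum, so the sum is direct.

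It remains to decompose a given $x\in K_n(Y,X)$. By continuity and
naturality, we may assume that $\cA$ is concentrated in the submonoid
generated by a finite subset $S$ of $\Gamma-\{0\}$. No element of $S$ is
invertible in $\Gamma$, so $0$ is not in the convex hull of $S$, and some
form $w_0$ is positive on $S$. By Lemma \ref{exists}, $[t^{w_0}]x$ has a
modulus $N$.

Let $\cB$ be the Boolean algebra of idempotents generated by the $e_w$,
modulo the ideal of those which kill $x$. Let $\chi:\cB\to\{0,1\}$ be a
homomorphism. We claim that there is a vector $v\in\Z^d$ in the cone spanned
by $S$, with $0<w_0(v)\le N+1$, such that
\begin{equation}\label{sign}
\chi(e_w)=1\iff w(v)>0\qquad(w\in L).
\end{equation}

Set $P=\{w\in L:\chi(e_w)=0\}$. By Lemma \ref{rules}(b,c), we have
$P\cup-P=L$ and $P+P\subseteq P$. Hence $H=L/(P\cap-P)$ is a totally ordered
abelian group, in which $w>0$ if and only if $\chi(e_w)=1$. By Lemma
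\ref{rules}(d), every form which is positive on $S$ is positive in $H$. By
Proposition \ref{bound}, no element $w$ of $H$ satisfies
\[
0<(N+1)w<w_0,
\]
since $\chi$ would then take the value $1$ on an idempotent killing $x$.
It follows that the interval $[0,w_0]$ in $H$ has at most $N+2$ elements.
Indeed, given $N+3$ of them, the smallest difference $w$ between consecutive
ones would satisfy $0<(N+2)w\le w_0$.

For any form $w$, both $kw_0+w$ and $kw_0-w$ are positive on $S$ for large
$k$, so $-kw_0<w<kw_0$ in $H$. Thus all intervals in $H$ are finite. Since
$w_0>0$, this means that $H$ is the ordered group $\Z$. The quotient map
$L\to H=\Z$ is evaluation at some $v\in\Z^d$, which satisfies \eqref{sign}
and $0<w_0(v)\le N+1$. Every form which is positive on $S$ is positive on
$v$, so $v$ lies in the cone spanned by $S$. This proves the claim.

There are only finitely many such $v$, and $v$ determines $\chi$. A Boolean
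algebra is separated by its homomorphisms to $\{0,1\}$, so $\cB$ is finite.
It has one atom $f_\chi$ for each $\chi$, with $1=\sum f_\chi$ and
$e_wf_\chi=\chi(e_w)f_\chi$. Hence $x=\sum f_\chi x$. The vector $v$ attached
to $\chi$ has a positive multiple in $\Gamma$, and \eqref{sign} shows that
$f_\chi x$ belongs to the ray through this multiple.
\end{proof}

\section{The Witt vector action}\label{sec:witt}

The ring $W(R)$ of big Witt vectors has underlying group $1+sR[[s]]$, and a
$W(R)$-module is \emph{continuous} if each of its elements is killed by one
of the ideals $1+s^NR[[s]]$. Consider the exact category of pairs
$(Q,\alpha)$, where $\alpha$ is an endomorphism of a finitely generated
projective $R$-module $Q$. Its Grothendieck group is a ring under
$\otimes_R$; let $\End_0(R)$ be the quotient by the classes $(Q,0)$.
Almkvist's theorem (\cite{Alm}, \cite[II.7.4.3]{WK}) says that
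$(Q,\alpha)\mapsto\det(1-s\alpha)$ identifies $\End_0(R)$ with the subring of
$W(R)$ formed by the quotients $g/g'$ with $g,g'\in1+sR[s]$.

Let $X$ be an $R$-scheme, and fix a positive form $w$. For $x\in K_n(Y,X)$,
the class $[t^w]x$ lies in $N^+\subset K_n(Y[t])$ by Lemma \ref{rules}.
Letting $t$ act on $Q$ as $\alpha$, we set
\begin{equation}\label{action}
(Q,\alpha)*x=\langle Q,[t^w]x\rangle.
\end{equation}
For $Q=R[t]/(t^m-r)$, this is the transfer of $[t^w]x$ to $Y[t^m]$, evaluated
at $t^m=r$. That is the formula for multiplication by $1-rs^m$ used in
\cite{W87} and \cite[Sec.\,6]{HW}.

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring, $X$ an $R$-scheme and $w$ a positive form.
Then \eqref{action} makes $K_n(Y,X)$ into a continuous $W(R)$-module, and
\[
K_n(Y,X)=\bigoplus\nolimits_\rho K_n(Y,X)_\rho
\]
is a decomposition into continuous $W(R)$-submodules. The underlying
subgroups do not depend on $w$. In particular, this holds for
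$K_n(X[\bGamma],X)$ and $K_n(R[\bGamma],R)$.
\end{thm}

\begin{proof}
The operator \eqref{action} is induced by tensoring with the
$\cA$-bimodule $\cA\otimes_RQ$, on which $a\in\cA_\gamma$ acts as
$a\otimes\alpha^{w(\gamma)}$ on the left and as $a\otimes1$ on the right.
This operator is natural in $X$ and $\cA$, so it preserves $K_n(Y,X)$.
The bimodule depends exactly on $(Q,\alpha)$, it is $\cA$ for the pair
$(R,1)$, and it takes tensor products of pairs to tensor products of
bimodules. Moreover $(Q,0)*x=0$, because $[t^w]x$ vanishes at $t=0$. By the
Additivity Theorem \cite[V.1.2]{WK}, $K_n(Y,X)$ is an $\End_0(R)$-module.

Given $x$, let $N$ be a modulus for $[t^w]x$. Suppose that $g,g'\in1+sR[s]$
and $g/g'\equiv1\pmod{s^N}$. For large $m$, the polynomials $G=t^mg$ and
$G'=t^mg'$ are monic in $t$, and the modules $R[t]/G$ and $R[t]/G'$ represent
$g$ and $g'$ in $\End_0(R)$. By Lemma \ref{recip}, $g/g'$ kills $x$. Since
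$\End_0(R)$ maps onto every $W(R)/(1+s^NR[[s]])$, the action extends uniquely
to a continuous action of $W(R)$.

By Theorem \ref{thm:rays} and continuity of the action, it remains to see
that each operator $\Phi=(Q,\alpha)*$ preserves $K_n(Y,X)_\rho$. We may also
form $\Phi$ over $X[u]$ and over $X[u,1/u]$. By naturality, it preserves the
subgroup $N^+$ for the variable $u$, and it commutes with the graded
automorphisms $[u^{w'}]$. So if $[u^{w'}]x$ lies in $N^+$, then so does
$[u^{w'}]\Phi x=\Phi[u^{w'}]x$.
\end{proof}

\section{Comparison with the trace decomposition}\label{sec:compare}

Finally, we show that a decomposition by rays is determined by a small amount
of naturality. Assume that $\Gamma$ is finitely generated, and grade $Y[t]$
by $\Gamma\times\N$. If a form $a$ is nonnegative on $\Gamma$, then $[t^a]$
is defined on $K_n(Y[t],X)$. For $Y=X[\bGamma]$, it is induced by the shear
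$(\gamma,j)\mapsto(\gamma,j+a(\gamma))$ of $\Gamma\times\N$.

\begin{prop}\label{unique}
Suppose that $K_n(Y,X)=\bigoplus F_\sigma$ and $K_n(Y[t],X)=\bigoplus F_\tau$
are decompositions indexed by the rays of $\Gamma$ and of $\Gamma\times\N$.
Suppose that the maps induced by the inclusion $\Gamma\to\Gamma\times\N$ and
by the shears send the summand of each ray into the summand of its image.
Then $F_\rho=K_n(Y,X)_\rho$ for all $\rho$.
\end{prop}

\begin{proof}
Let $x\in K_n(Y,X)_\rho$, and write $x=\sum x_\sigma$ with
$x_\sigma\in F_\sigma$. Given $\sigma\ne\rho$, choose $w$ with
$w(\rho)>0>w(\sigma)$, and then $a$ so that $a$ and $a+w$ are nonnegative on
$\Gamma$. The class $\tilde x=[t^w]x$ lies in $K_n(Y[t],X)$, and
$[t^{a+w}]x=[t^a]\tilde x$ in this group. The right side has components only
on rays in the region $j\ge a(\gamma)$. The left side has the component
$[t^{a+w}]x_\sigma$ on a ray outside that region. So this component is zero,
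and setting $t=1$ gives $x_\sigma=0$. Thus $K_n(Y,X)_\rho\subseteq F_\rho$ for
every $\rho$, and Theorem \ref{thm:rays} forces equality.
\end{proof}

\begin{rem}
The summands in \cite[Secs.\,2 and 4]{HW} are induced by the grading of the
Hochschild complex, or of the cyclic bar construction, of the monoid. These
gradings are natural for the inclusion and the shears, so Proposition
\ref{unique} identifies those summands with the groups
$K_n(X[\bGamma],X)_\rho$ defined here.
\end{rem}

\end{document}
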